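\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the first trace formula]
{A short proof of the first trace formula for Schr\"odinger operators with integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniv and Mykytyuk proved that the first Zakharov--Faddeev trace formula holds for every real integrable potential on the line, and that the spectral data in it depend continuously on the potential. We give a short, self-contained proof. The passage from compactly supported to integrable potentials is made by a triangle inequality for $2\times2$ transfer matrices. This step uses no complex analysis and no low-energy estimates, and it gives an explicit bound for the truncation error.
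\end{abstract}

\maketitle

\section{Introduction}

Let $\Q$ be the space of real-valued functions in $L^1(\R)$. For $q\in\Q$ let $T_q=-d^2/dx^2+q$ in $L^2(\R)$. Denote its negative eigenvalues by $-\kappa_1(q)^2<-\kappa_2(q)^2<\cdots$, with $\kappa_j(q)>0$, and put $\kappa_j(q)=0$ if there are fewer than $j$ of them. Let $r_\pm(k;q)$ be the reflection coefficients, and set
\[
h_q(k)=\log\frac1{1-|r_\pm(k;q)|^2}\ge0,\qquad k\in\R\setminus\{0\}.
\]

\begin{theorem}[Hryniv--Mykytyuk \cite{HM}]
The maps $q\mapsto(\kappa_j(q))_{j\ge1}$ and $q\mapsto h_q$ are continuous from $\Q$ to $\ell^1$ and to $L^1(\R)$, respectively. For every $q\in\Q$,
\begin{equation}\label{trace}
-4\sum_{j\ge1}\kappa_j(q)+\frac1\pi\int_\R h_q(k)\,dk=\int_\R q(x)\,dx .
\end{equation}
\end{theorem}

\subsection*{Previous work}
Zakharov and Faddeev \cite{ZF} proved \eqref{trace} for Schwartz potentials. Gesztesy and Holden \cite{GH} proved it when $(1+|x|)^\varepsilon q\in L^1$ for some $\varepsilon>0$. The bound $\sum_j\kappa_j(q)\le C\|q\|_1$ is due to Weidl \cite{W}, who deduced that $\|h_q\|_1\le C'\|q\|_1$ for $q\in C_0^\infty$. Hundertmark, Lieb and Thomas \cite{HLT} found the sharp constant $C=1/2$.

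To my knowledge, the only previous proof of the full theorem is the one in \cite{HM}. The difficulty is that, when $q_n\to q$, some of the mass of $h_{q_n}$ might concentrate at $k=0$. Hryniv and Mykytyuk pass to the limit in the Poisson--Schwarz representation of the inverse transmission coefficient $a(z)$. Using convergence lemmas for infinite Blaschke products and for Cauchy integrals, they show that a lost mass would produce a factor $e^{ic/z}$, $c>0$, in $a(z)$. They exclude this factor by two further estimates. One is $\log^+|a(z)|=o(1/|z|)$ as $z\to0$, proved by factorizing a Volterra operator. The other is an averaged lower bound for Blaschke products on small semicircles.

\subsection*{What is new}
We replace all of these steps by one pointwise inequality, Lemma~\ref{triangle}. It says that attaching pieces $u$ and $w$ to the two ends of a potential changes $\sqrt h$ by at most $\sqrt{h_u}+\sqrt{h_w}$. The classical trace formula, applied to the attached pieces, then gives
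\begin{equation}\label{rate}
\int_\R\Bigl(\sqrt{h_q}-\sqrt{h_{q_n}}\Bigr)^2dk\le18\pi\int_{|x|>n}|q|\,dx,
\qquad q_n=q\one_{[-n,n]},\quad q\in\Q,
\end{equation}
so no mass is lost. This proof, and the estimate \eqref{rate}, which has no counterpart in \cite{HM}, are the contribution of this note.

The method is modelled on the $\ell^2$ theory of the nonlinear Fourier transform in Tao and Thiele \cite[Lecture~2]{TT}, who follow Sylvester and Winebrenner. The subadditivity of $\sqrt{\log|a|}$ on $SU(1,1)$ appears, with a different proof, in \cite[Lecture~1, \S3]{TT}. Rybkin \cite{R} combines a splitting of the potential with the second trace formula to control reflection coefficients of truncations. From \cite{HM} we keep two soft steps: dominated convergence for the eigenvalues, and the Riesz--Scheff\'e argument for the continuity of $h_q$.

Section~\ref{prelim} fixes notation and states two known lemmas, and Section~\ref{main} proves the theorem. Section~\ref{proofs}, which is independent of Section~\ref{main}, proves the two lemmas. Thus neither a trace formula nor a Lieb--Thirring inequality is assumed.

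\section{Preliminaries}\label{prelim}

We recall the textbook definitions; see \cite[Chapters 4 and 9]{T} and \cite{DT}. The self-adjoint operator $T_q$ has quadratic form $t_q[f]=\int(|f'|^2+q|f|^2)$ on $H^1(\R)$. Its essential spectrum is $[0,\infty)$ and its negative eigenvalues are simple. The min--max principle reads
\begin{equation}\label{minmax}
-\kappa_j(q)^2=\inf_{\substack{L\subset H^1(\R)\\ \dim L=j}}\ \max_{\substack{f\in L\\ \|f\|_2=1}}t_q[f],\qquad j\ge1 .
\end{equation}

For $\im z\ge0$, $z\ne0$, the Jost solution of $-\psi''+q\psi=z^2\psi$ is $\psi(x,z)=e^{izx}m(x,z)$, where
\begin{equation}\label{volterra}
m(x,z)=1+\int_x^\infty\frac{e^{2iz(y-x)}-1}{2iz}\,q(y)m(y,z)\,dy .
\end{equation}
Put
\[
a(z)=1-\frac1{2iz}\int_\R q(y)m(y,z)\,dy,\qquad
b(z)=\frac1{2iz}\int_\R e^{2izy}q(y)m(y,z)\,dy,
\]
the latter when $z$ is real or $q$ has compact support. For real $k\neq0$, \eqref{volterra} gives $\psi=ae^{ikx}+be^{-ikx}+o(1)$ as $x\to-\infty$, with the corresponding formula for $\psi'$. Since $\im(\bar\psi\psi')$ is constant in $x$, we have $|a|^2-|b|^2=1$. The reflection coefficients have modulus $|b/a|$, so
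\[
h_q(k)=\log|a(k)|^2 .
\]

The fraction in \eqref{volterra} has modulus at most $1/|z|$. Hence the $n$th term of the iteration series for $m(\cdot,z)$ is a continuous function of $q\in\Q$ with values in $L^\infty(\R)$, and its norm is at most $(\|q\|_1/|z|)^n/n!$. Summing the series, we see that
\begin{gather}
q\mapsto h_q(k)\ \text{ is continuous on $\Q$ for each fixed real $k\ne0$},\label{pointwise}\\
a(z)=1+\frac i{2z}\int_\R q+O(|z|^{-2})\quad\text{as }|z|\to\infty,\ \im z\ge0.\label{infinity}
\end{gather}

\begin{lemma}\label{eigen}
For $q\in\Q$ we have $\sum_j\kappa_j(q)\le2\|q\|_1$, and the map $q\mapsto(\kappa_j(q))_{j\ge1}$ is continuous from $\Q$ to $\ell^1$.
\end{lemma}

\begin{lemma}\label{compact}
Formula \eqref{trace} holds for compactly supported $q\in\Q$.
\end{lemma}

Together these lemmas give
\begin{equation}\label{apriori}
\int_\R h_q\,dk\le9\pi\|q\|_1\qquad\text{for compactly supported }q\in\Q .
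\end{equation}

\section{Proof of the theorem}\label{main}

\begin{lemma}\label{triangle}
Let $x_0<x_1<x_2<x_3$, and let $u,v,w\in\Q$ vanish outside $[x_0,x_1]$, $[x_1,x_2]$, $[x_2,x_3]$, respectively. Then, at every real $k\ne0$,
\[
\bigl|\sqrt{h_{u+v+w}}-\sqrt{h_v}\bigr|\le\sqrt{h_u}+\sqrt{h_w}.
\]
\end{lemma}

\begin{proof}
On the group $SU(1,1)$ of matrices
\[
M=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad|a|^2-|b|^2=1,
\]
define $\rho(M)=\sqrt{\log|a|^2}$. Then $\rho(M^{-1})=\rho(M)$, and $|b/a|^2=1-|a|^{-2}\le\rho(M)^2$. Writing $\rho_i=\rho(M_i)$, we can bound the upper left entry of a product $M_1M_2$ by
\[
|a_1a_2+\bar b_1b_2|\le|a_1||a_2|(1+\rho_1\rho_2)
\le e^{\rho_1^2/2}\,e^{\rho_2^2/2}\,e^{\rho_1\rho_2}=e^{(\rho_1+\rho_2)^2/2}.
\]
That is,
\begin{equation}\label{subadd}
\rho(M_1M_2)\le\rho(M_1)+\rho(M_2).
\end{equation}

For compactly supported $q$, let $M_q\in SU(1,1)$ be the matrix formed from $a(k)$ and $b(k)$, so that $\rho(M_q)=\sqrt{h_q(k)}$. On each side of the support, a solution of $-f''+qf=k^2f$ has the form $c_1e^{ikx}+c_2e^{-ikx}$. The matrix $M_q$ maps the coefficient vector on the right to the one on the left, as one sees by taking $f=\psi$ and $f=\bar\psi$. Crossing the three intervals in turn therefore gives
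\[
M_{u+v+w}=M_uM_vM_w,\qquad M_v=M_u^{-1}M_{u+v+w}M_w^{-1}.
\]
Apply \eqref{subadd} to both identities.
\end{proof}

\begin{proof}[Proof of the theorem and of \eqref{rate}]
The assertion about the eigenvalues is contained in Lemma~\ref{eigen}. Let $q\in\Q$ and $q_n=q\one_{[-n,n]}$. For $N>n>0$, apply Lemma~\ref{triangle} with $u=q\one_{[-N,-n)}$, $v=q_n$ and $w=q\one_{(n,N]}$. By \eqref{apriori},
\[
\int_\R\bigl(\sqrt{h_{q_N}}-\sqrt{h_{q_n}}\bigr)^2dk\le2\int_\R(h_u+h_w)\,dk\le18\pi\int_{|x|>n}|q|\,dx .
\]
Let $N\to\infty$. By \eqref{pointwise} and Fatou's lemma we obtain \eqref{rate}. Thus $\sqrt{h_q}\in L^2$ and $\sqrt{h_{q_n}}\to\sqrt{h_q}$ in $L^2$, so $\int h_{q_n}\to\int h_q<\infty$. Also $\int q_n\to\int q$, and $\sum_j\kappa_j(q_n)\to\sum_j\kappa_j(q)$ by Lemma~\ref{eigen}. Since \eqref{trace} holds for each $q_n$, it holds for $q$.

Finally, let $p_n\to q$ be any convergent sequence in $\Q$. Then
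\[
\|h_{p_n}-h_q\|_1=\int_\R(h_{p_n}-h_q)\,dk+2\int_\R(h_q-h_{p_n})_+\,dk .
\]
The first integral tends to $0$ by \eqref{trace} and Lemma~\ref{eigen}. The second tends to $0$ by \eqref{pointwise} and dominated convergence, because its integrand lies between $0$ and $h_q$.
\end{proof}

\section{Proofs of Lemmas \ref{eigen} and \ref{compact}}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{eigen}]
\emph{The bound.} We use Weidl's partition \cite{W}. Assume $q\ne0$. Starting from $0$ and moving in both directions, mark off consecutive bounded intervals $I$ with $2|I|\int_I|q|=1$. Stop in a given direction if $q=0$ a.e.\ on the remaining half-line. The lengths are at least $1/(2\|q\|_1)$, so $q=0$ a.e.\ outside the union of the intervals, and $\sum_I|I|^{-1}=2\|q\|_1$.

If $f\in H^1(\R)$ has mean value $f_I$ on $I$, then for $x\in I$
\[
|f(x)|^2\le\Bigl(|f_I|+\int_I|f'|\Bigr)^2\le2|f_I|^2+2|I|\int_I|f'|^2 .
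\]
Multiply by $|q(x)|$, integrate over $I$, and sum over $I$. This gives
\[
t_q[f]\ge-\sum_I|I|^{-1}|f_I|^2=-\sum_I|I|^{-2}|\langle f,\phi_I\rangle|^2,
\qquad\phi_I=|I|^{-1/2}\one_I .
\]
The $\phi_I$ are orthonormal, so the right side is the form of a compact operator whose nonzero eigenvalues are the numbers $-|I|^{-2}$. By min--max, $\sum_j\kappa_j(q)\le\sum_I|I|^{-1}=2\|q\|_1$.

\emph{Continuity.} Let $p,q\in\Q$. If $\|f\|_2=1$ and $t_q[f]\le0$, the inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ gives
\[
\|f\|_\infty^4\le\|f'\|_2^2\le\|q\|_1\|f\|_\infty^2 .
\]
Hence $\|f\|_\infty^2\le\|q\|_1$ and $t_p[f]\le t_q[f]+\|q\|_1\|p-q\|_1$. If $\kappa_j(q)>0$, use the span of the first $j$ eigenfunctions of $T_q$ as a trial space in \eqref{minmax} for $p$. We get
\[
\kappa_j(q)^2-\kappa_j(p)^2\le\|q\|_1\|p-q\|_1,
\]
which is trivially true also when $\kappa_j(q)=0$. Exchanging $p$ and $q$ shows that each $\kappa_j$ is continuous on $\Q$.

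Now suppose that $\sum_n\|p_n-q\|_1<\infty$, and put $V=|q|+\sum_n|p_n-q|\in\Q$. Since $p_n\ge-V$, \eqref{minmax} gives $\kappa_j(p_n)\le\kappa_j(-V)$, which is summable in $j$. By dominated convergence, $\sum_j|\kappa_j(p_n)-\kappa_j(q)|\to0$. Every sequence converging to $q$ in $\Q$ has a subsequence of this kind, so the map into $\ell^1$ is continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compact}]
This is the classical contour argument; compare \cite{ZF}. Here $\psi=e^{izx}$ to the right of the support of $q$, and $\psi=a(z)e^{izx}+b(z)e^{-izx}$ to the left. Since $\psi$ solves an initial value problem, $\psi$ and $\psi'$ are entire in $z$. Hence so are $za(z)$ and $zb(z)$.

For $\im z>0$, we have $a(z)=0$ exactly when $\psi\in L^2$, that is, when $z^2$ is an eigenvalue. So the zeros of $a$ in the upper half-plane are the points $i\kappa_j$ with $\kappa_j>0$. There are finitely many, because they form a bounded set of zeros of the nonzero entire function $za(z)$.

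These zeros are simple. Indeed, let a dot denote $\partial/\partial z$. The differential equation shows that $W=\dot\psi\psi'-\dot\psi'\psi$ satisfies $W'=2z\psi^2$. At $z=i\kappa_j$, the formulas for $\psi$ outside the support give $W(+\infty)=0$ and $W(-\infty)=-2iz\dot ab$. Thus $i\dot ab=\int\psi^2$, which is positive because $\psi(\cdot,i\kappa_j)$ is real.

Recall that $|a|\ge1$ on $\R\setminus\{0\}$. It follows that the meromorphic function
\[
g(z)=a(z)\prod_{\kappa_j>0}\frac{z+i\kappa_j}{z-i\kappa_j}
\]
has no zeros or poles in the simply connected set $\{\im z\ge0\}\setminus\{0\}$. By \eqref{infinity}, it has a logarithm on this set with
\[
\log g(z)=\frac{iS}{2z}+O(|z|^{-2})\quad\text{as }|z|\to\infty,
\qquad S=\int_\R q+4\sum_j\kappa_j .
\]
Since $g$ is meromorphic at $0$, we have $\log g(z)=O(\log(1/|z|))$ as $z\to0$. Apply Cauchy's theorem on the upper half of the annulus $\varepsilon<|z|<R$ and let $\varepsilon\to0$. This gives
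\[
\int_{-R}^R\log g(k)\,dk=\frac{\pi S}2+O(1/R).
\]
On the real axis $\operatorname{Re}\log g=\log|a|=h_q/2\ge0$. Taking real parts and letting $R\to\infty$, we obtain $\int h_q=\pi S$, which is \eqref{trace}.
\end{proof}

\end{document}
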